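\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amscd}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{notation and convention}[theorem]{Notation and Convention}
\newtheorem{notation and remark}[theorem]{Notation and Remark}

\newcommand\reg{\operatorname{reg}}
\newcommand\Sing{\operatorname{Sing}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Coker{\operatorname{Coker}}
\newcommand\PP{\mathbb{P}}
\newcommand\FF{\mathbb{F}}
\newcommand\LL{\mathbb{L}}
\newcommand\HH{\mathbb{H}}
\newcommand\UU{\mathbb{U}}
\newcommand\cO{\mathcal{O}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
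\newcommand\cN{\mathcal{N}}

\begin{document}

\title[SURFACES OF MAXIMAL SECTIONAL REGULARITY]
{A SHORT PROOF OF THE STRUCTURE THEOREM FOR SURFACES OF MAXIMAL SECTIONAL REGULARITY}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X \subset \PP^r$ be a surface of degree $d > r \geq 5$ whose general hyperplane section has regularity $d-r+3$. By a theorem of Brodmann, Lee, Park and Schenzel, $X$ is a birational outer projection of a rational normal scroll, its regularity is $d-r+3$, and its extremal variety is a plane or the scroll $S(1,1,1) \subset \PP^5$. We give a short proof of this theorem in every characteristic. The classification is read off from one vector bundle on $\PP^1$: its rank $\rho$ is at least $3$, and $(\rho-2)(r-3) \leq 2$ unless the extremal variety is a plane. We also answer a question of the same authors on the index of normality of $X$.
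\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

\noindent Let $K$ be an algebraically closed field of arbitrary characteristic. The \textit{Castelnuovo-Mumford regularity} $\reg(Z)$ of a closed subscheme $Z \subset \PP^r$ with ideal sheaf $\mathcal{J}_Z$ is the least integer $n$ with $H^i(\PP^r,\mathcal{J}_Z(n-i)) = 0$ for all $i \geq 1$. It bounds the degrees of the minimal generators of the homogeneous ideal $I_Z$, and hence the length $\#(Z \cap \LL)$ for each line $\LL \not\subset Z$.

Eisenbud and Goto \cite{EG} conjectured that a non-degenerate variety of degree $d$ and codimension $c$ has regularity at most $d-c+1$. This fails in general \cite{MP}. For curves it is a theorem of Gruson, Lazarsfeld and Peskine \cite{GLP}, who also showed that for $d > c+2$ the bound is attained only by smooth rational curves with a $(d-c+1)$-secant line. Smooth varieties of higher dimension with such a line were studied by Bertin \cite{Be}. Brodmann, Lee, Park and Schenzel \cite{BLPS} determined the structure of all surfaces, singular or not, whose general hyperplane section attains the bound. Their theorem is the subject of this paper.

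Let $5 \leq r < d$, let $X \subset \PP^r$ be a non-degenerate integral surface of degree $d$, and put
$$m := d-r+3.$$
A linear form $h \neq 0$ defines a hyperplane $\HH_h$ and a curve $C_h := X \cap \HH_h$. Let $\UU$ be the set of those $h$ for which $C_h \subset \HH_h$ is integral, non-degenerate and of regularity $m$. The surface $X$ is of \textit{maximal sectional regularity} if $\UU$ contains a dense open set of linear forms. For $h \in \UU$ the curve $C_h$ has exactly one $m$-secant line $\LL_h$ (see Lemma~\ref{lem:line}). The sets of \textit{extremal} and of \textit{special extremal secant lines} are
$$\Sigma^{\circ}(X) := \{\LL \in \mathbb{G}(1,\PP^r) \mid m \leq \#(X \cap \LL) < \infty\}, \quad {}^*\Sigma^{\circ}(X) := \{\LL_h \mid h \in \UU\},$$
and the \textit{extremal variety} $\FF(X)$ is the closure of $\bigcup_{h \in \UU}\LL_h$. On a scroll we write $H$ for the hyperplane class and $F$ for the class of a ruling.

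Statements (a)--(d) below are the structure theorem \cite[Theorem 1.2]{BLPS}, and statement (e) is the accompanying classification \cite[Theorem 1.3]{BLPS}.

\begin{theorem}\label{thm:main}
Let $5 \leq r < d$ and let $X \subset \PP^r$ be a surface of degree $d$ and of maximal sectional regularity.
\begin{itemize}
\item[\rm{(a)}] (See Proposition~\ref{prop:scroll}) There are a rational normal surface scroll $\widetilde{X} \subset \PP^{d+1}$ and a subspace $\Lambda = \PP^{d-r}$ disjoint from $\widetilde{X}$ such that projection from $\Lambda$ gives a finite birational morphism $\pi: \widetilde{X} \to X$. If $X$ is not a cone, then $\widetilde{X}$ is smooth.
\item[\rm{(b)}] (See Proposition~\ref{prop:reg}) $\reg(X) = d-r+3$.
\item[\rm{(c)}] (See Theorem~\ref{thm:types} and Propositions~\ref{prop:I}, \ref{prop:II}) One of two cases occurs:
  \begin{itemize}
  \item[\rm{(1)}] $r = 5$ and $X \subset \FF(X) = S(1,1,1)$, in suitable coordinates;
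  \item[\rm{(2)}] $\FF(X)$ is a plane, and the scheme $X \cap \FF(X)$ is a plane curve of degree $d-r+3$.
  \end{itemize}
\item[\rm{(d)}] (See Propositions~\ref{prop:I}, \ref{prop:II}) The set ${}^*\Sigma^{\circ}(X)$ is open in its closure. In case (1) it equals $\Sigma^{\circ}(X)$, and the Pl\"ucker image of its closure is a Veronese surface in a $\PP^5$. In case (2) the Pl\"ucker image of its closure is a plane.
\item[\rm{(e)}] (See the end of Section~\ref{sec:extremal}) Case (1) occurs if and only if $X$ is a divisor of class $H+(d-3)F$ on a scroll $S(1,1,1) \subset \PP^5$. Cones fall under case (2). If $X$ is not a cone, case (2) occurs if and only if $\Lambda \subset \langle D \rangle$ for some $D \in |H+(3-r)F|$ on $\widetilde{X}$; here $\langle D \rangle = \PP^{d-r+3}$, and $\pi$ is generically injective along $D$.
\end{itemize}
\end{theorem}

The longest part of the proof in \cite{BLPS} is that of (c). One projects $X$ from each line $\LL_h$, compares the four-dimensional scrolls ${\rm Join}(\LL_h,X)$ for varying $h$, bounds $\dim \FF(X)$ by an incidence argument, and excludes the threefolds $S(0,0,3)$ and $S(0,1,2)$. Statement (a) is obtained from Fujita's theory of the $\Delta$-genus, or alternatively from the $S_2$-cover of the coordinate ring and an estimate of Albertini and Brodmann \cite{AB}. Statement (b) rests on theorems of Ahn and Kwak \cite{AK} and of Chardin, Fall and Nagel \cite{CFN}. The revised treatment in \cite{BLPS1,BLPS2}, which extends the classification to higher dimension, again uses Fujita's theory, these two theorems, and a study of the scrolls containing a curve of maximal regularity.

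Our main simplification is Theorem~\ref{thm:types}. The linear syzygies of the parametrization of $X$ define one vector bundle on $\PP^1$, independent of $h$, and counting binary monomials yields the two cases at once. No extremal lines of different hyperplane sections have to be compared, there are no threefolds to exclude, and cones need no separate treatment. Statement (a) is proved with one pencil and one determinant. For (b) we keep the strategy of \cite{BLPS}, but replace the two quoted theorems by direct arguments. Apart from textbook material, we use only the three classical results in Reminder~\ref{rem:facts}. The first of these is already needed to define $\FF(X)$.

Several of the ideas have earlier sources. Kernel bundles, and complexes which are exact off a small set, are the tools of \cite{GLP}. The passage from linear syzygies to an ambient scroll is known for rational curves; see Kustin, Polini and Ulrich \cite{KPU} and Cox and Iarrobino \cite{CI}. Our count of monomials is an instance of the familiar maximal rank property of general binary forms; for the related problem of finding all hyperplane sections of a scroll, see Conca and Faenzi \cite{CF}. The determinant argument is a simple case of the principle behind the estimate in \cite{AB}.

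The last section is not needed for Theorem~\ref{thm:main}. It shows that the same tools give an affirmative answer to \cite[Problem 1.6]{BLPS} for non-conic surfaces (see Theorem~\ref{thm:problem}). We do not treat the other results of \cite{BLPS}, which concern Betti numbers, cohomology, and secant lines in higher dimension.

\section{The Projecting Scroll and the Regularity}

\noindent This section proves statements (a) and (b). We start with the notation and with the results that we quote.

\begin{notation and convention}
Throughout, $X \subset \PP^r$ is as in Theorem~\ref{thm:main}. We put
$$e := r-3, \quad \mbox{so that} \quad e \geq 2, \quad m \geq 4, \quad d = m+e.$$
Let $S := K[x_0,\ldots,x_r]$, $A := S/I_X$ and $V := S_1$; thus $\dim V = e+4$. For a finitely generated graded $S$-module $Q$, let $H^j(Q)$ be its local cohomology with respect to $S_+$. So $\reg(Q) \leq q$ means that $H^j(Q)_n = 0$ whenever $n+j > q$, and $\reg(X) = \reg(A)+1$. Projective bundles parametrize quotients of rank one.
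\end{notation and convention}

\begin{reminder}\label{rem:facts}
(A) (Gruson-Lazarsfeld-Peskine \cite{GLP}) A non-degenerate integral curve of degree $d > r$ in $\PP^{r-1}$ has regularity at most $m$. If equality holds, the curve is smooth and rational and has an $m$-secant line.

\noindent (B) (Del Pezzo; see \cite{EH} and \cite{EG}) A non-degenerate integral surface of degree $d \geq 5$ in $\PP^{d+1}$ is a scroll $S(a,d-a)$ with $0 \leq a \leq d/2$, that is, the image of $\PP(\cO_{\PP^1}(a) \oplus \cO_{\PP^1}(d-a))$ under the tautological map. It is smooth if $a > 0$ and a cone if $a = 0$, and the tautological map is an isomorphism over its smooth locus. The scroll is normal, and its coordinate ring has regularity $1$.

\noindent (C) (Buchsbaum-Rim; see \cite[Section A2.6]{E}) For $b \geq q \geq 1$, a homogeneous map $u: T_1 = S(-2)^b \to T_0 = S(-1)^q$ extends to a graded complex $\cdots \to T_2 \to T_1 \to T_0$ in which $T_i$ is a finite sum of copies of $S(-q-i)$ for $i \geq 2$. All homology modules of this complex are supported in the support of $\Coker(u)$.
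\end{reminder}

\begin{proposition}\label{prop:scroll}
The set $\Sing(X)$ is finite and disjoint from $\HH_h$ for each $h \in \UU$. Statement (a) of Theorem~\ref{thm:main} holds, and $\pi$ is the normalization of $X$.
\end{proposition}

\begin{proof}
Let $h \in \UU$. By Reminder~\ref{rem:facts} (A) the Cartier divisor $C_h$ is isomorphic to $\PP^1$, so $X$ is smooth along it. Hence $\Sing(X)$ misses the hyperplane $\HH_h$ and is finite.

Let $X' \to X$ be the normalization and let $\cL$ be the pull-back of $\cO_X(1)$. Choose $h' \in V$ with $d$ distinct zeros on $C_h$, and let $\Gamma \subset X'$ be the divisor of any non-zero $\ell \in Kh+Kh'$. A second member of this pencil cuts $\Gamma$ in the $d$ reduced base points, so $\Gamma$ is smooth at these points. That member is ample, so each component of $\Gamma$ contains a base point. Thus $\Gamma$ is generically reduced, and hence reduced, as $X'$ is Cohen-Macaulay. It is also connected, being an ample divisor on a normal surface. Therefore $H^0(\Gamma,\cO_\Gamma) = K$, and the sequence
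$$0 \longrightarrow H^1(X',\cL^{-1}) \stackrel{\ell}{\longrightarrow} H^1(X',\cO_{X'}) \longrightarrow H^1(\Gamma,\cO_\Gamma)$$
is exact. For $\ell = h$ the last term vanishes, so the other two have equal dimension. The determinant of multiplication by $\ell$ is thus a form of degree $h^1(X',\cO_{X'})$ on $Kh+Kh'$ without non-trivial zeros. It follows that $H^1(X',\cO_{X'}) = 0$, whence
$$h^0(X',\cL) = 1 + h^0(\PP^1,\cO_{\PP^1}(d)) = d+2.$$

Let $\widetilde{X} \subset \PP^{d+1}$ be the image of $X'$ under $|\cL|$. The base point free subspace $V \subset H^0(X',\cL)$ cuts out a space $\Lambda = \PP^{d-r}$ disjoint from $\widetilde{X}$, and $X' \to X$ factors through the projection $\pi: \widetilde{X} \to X$ from $\Lambda$. So $X' \to \widetilde{X}$ is finite and birational, and $\deg \widetilde{X} = d$. By Reminder~\ref{rem:facts} (B), $\widetilde{X}$ is a scroll $S(a,d-a)$. As it is normal, $X' \cong \widetilde{X}$. If $a = 0$, then $\widetilde{X}$ is a cone, and so is its projection $X$.
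\end{proof}

The next lemma is the case of \cite[Corollary 2.4]{CFN} that we need. We include its proof.

\begin{lemma}\label{lem:BR}
If $Q$ has a graded presentation $S(-2)^b \to S(-1)^q \to Q \to 0$ and $\dim Q \leq 1$, then $\reg(Q) \leq q$.
\end{lemma}

\begin{proof}
We may assume that $q \geq 1$, and $b \geq q$ because $Q$ is torsion. In the complex of Reminder~\ref{rem:facts} (C), let $J_i \subset T_i$ be the image of $T_{i+1}$ and put $Q_i := T_i/J_i$, so that $Q_0 = Q$. Let $j \geq 0$ and $n+j > q$. As $\reg(T_i) \leq q+i$, we have $H^{j+i}(T_i)_n = 0$. The kernel of $Q_{i+1} \twoheadrightarrow J_i$ is a homology module, so it has dimension at most $1$. These two facts give
$$H^{j+i}(Q_i)_n \hookrightarrow H^{j+i+1}(J_i)_n \twoheadleftarrow H^{j+i+1}(Q_{i+1})_n \quad \mbox{for all } i \geq 0.$$
These spaces vanish for large $i$. By descending induction, $H^j(Q)_n = 0$.
\end{proof}

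\begin{proposition}\label{prop:reg}
$\reg(X) = m$.
\end{proposition}

\begin{proof}
The lines $\LL_h$ show that $\reg(X) \geq m$. The coordinate ring $B$ of $\widetilde{X}$ is a finite $S$-module. Its local cohomology is the same over $S$ as over $B$, so it has regularity $1$ as an $S$-module. Hence it is generated in degrees $\leq 1$, with relations in degrees $\leq 2$. As $V \subset B_1$ has codimension $m-2$, its minimal presentation has the form
$$S(-2)^b \longrightarrow S \oplus S(-1)^{m-2} \longrightarrow B \longrightarrow 0.$$
The summand $S$ maps onto $A$. So $B/A$ is the cokernel of a map $S(-2)^b \to S(-1)^{m-2}$, and $\dim B/A \leq 1$ because $\Sing(X)$ is finite. Lemma~\ref{lem:BR} gives $\reg(B/A) \leq m-2$. Therefore $\reg(A) \leq \max\{\reg(B), \reg(B/A)+1\} \leq m-1$.
\end{proof}

\section{Linear Syzygies and the Two Types}

\noindent We now translate the existence of the lines $\LL_h$ into a statement on vector bundles over $\PP^1$, and deduce the classification from it.

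\begin{notation and remark}\label{not:E}
(A) Write $\cO := \cO_{\PP^1}$ and $R := K[s,t]$, so that $R_n = H^0(\cO(n))$. Let $\cE := \cO(a) \oplus \cO(d-a)$ and let $\nu: \PP(\cE) \to \widetilde{X} \to X$ be the composite map. It is an isomorphism over $X \setminus \Sing(X)$. It identifies $V$ with a subspace of $H^0(\cE)$ which generates $\cE$, and it maps the fibres of $\PP(\cE)$ onto lines, the \textit{rulings} of $X$.

\noindent (B) If $h$ is a nowhere vanishing section of a vector bundle $\cG$, we write $\cG/h$ for the quotient bundle. Let $h \in \UU$. The divisor of $h$ on $\PP(\cE)$ is isomorphic to $C_h$. It is therefore integral, and as it meets all fibres it contains none. So $h$ vanishes nowhere as a section of $\cE$, and $C_h$ is the image of $\PP^1$ under the embedding given by
$$V/Kh \subset H^0(\cE/h) \cong R_d.$$
\end{notation and remark}

\begin{lemma}\label{lem:line}
Let $h \in \UU$. Then $V/Kh$ contains $gR_e$ for some non-zero $g \in R_m$, and $C_h$ has exactly one $m$-secant line.
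\end{lemma}

\begin{proof}
By Reminder~\ref{rem:facts} (A) there is an $m$-secant line $\LL$. Let $g \in R$ be the equation of $C_h \cap \LL$, so that $\deg g \geq m$. The linear forms on $\HH_h$ which vanish on $\LL$ form a subspace of $gR_{d-\deg g}$ of dimension $r-2 = e+1$. Hence $\deg g = m$, and this subspace is $gR_e$.

Let $\LL'$ be any $m$-secant line, with form $g'$, and put $\delta := \deg\gcd(g,g')$. As $\dim V/Kh = e+3$, the space $gR_e \cap g'R_e = {\rm lcm}(g,g')R_{e-m+\delta}$ has dimension at least $e-1 > 0$. So $\delta \geq m-2 \geq 2$. The lines $\LL$ and $\LL'$ thus share a subscheme of length $2$ and coincide.
\end{proof}

\begin{theorem}\label{thm:types}
The surface $X$ is of one of the following types.
\begin{itemize}
\item[\rm{(I)}] $r = 5$, and $X$ is a divisor of class $H+(d-3)F$ on a scroll $S(1,1,1) \subset \PP^5$.
\item[\rm{(II)}] There is a non-zero $\sigma \in H^0(\cE(-e))$ with $\sigma R_e \subset V$.
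\end{itemize}
\end{theorem}

\begin{proof}
\textit{Step 1: The bundle $\cG$.} The bundle $\cM := \Ker(V \otimes \cO \to \cE)$ has rank $r-1$, degree $-d$ and no non-zero sections. So
\begin{equation}\label{eq:M}
\cM = \bigoplus_{i=1}^{r-1} \cO(-a_i) \quad \mbox{with } a_i \geq 1 \mbox{ and } \sum_i a_i = d.
\end{equation}
Let $\cN$ be the sum of the summands with $a_i = 1$. Every map $\cO(-1) \to \cM$ has its image in $\cN$, and $\cN \neq \cM$ because $d > r-1$. Hence
$$\cG := (V \otimes \cO)/\cN$$
is a globally generated vector bundle of rank $\rho \geq 3$ which surjects onto $\cE$. As $\cN$ has no cohomology, $H^0(\cG) = V$. Thus
\begin{equation}\label{eq:G}
\cG = \bigoplus_{i=1}^{\rho} \cO(c_i) \quad \mbox{with } c_i \geq 0 \mbox{ and } \sum_i (c_i+1) = e+4.
\end{equation}
If some $c_i \geq e$, choose a non-zero map $\cO(e) \to \cG$. It embeds $R_e$ in $H^0(\cG) = V \subset H^0(\cE)$, so its composite $\sigma$ with $\cG \to \cE$ is as required in (II). From now on we assume that $c_i \leq e-1$ for all $i$.
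\smallskip

\noindent \textit{Step 2: The effect of an extremal line.} Let $h \in \UU$ and let $g$ be as in Lemma~\ref{lem:line}. Multiplication by $g$ gives a commutative diagram with exact rows
$$\begin{CD}
0 @>>> \cO(-1)^{e} @>>> R_e \otimes \cO @>>> \cO(e) @>>> 0\\
@. @VVV @VV{g}V @VV{g}V\\
0 @>>> \cM @>>> (V/Kh) \otimes \cO @>>> \cE/h @>>> 0.
\end{CD}$$
The left vertical map has its image in $\cN$. So the right one lifts to a non-zero map from $\cO(e)$ to $((V/Kh) \otimes \cO)/\cN = \cG/h$. On the other hand $H^0(\cG(-e)) = 0$. The sequence $0 \to \cO \to \cG \to \cG/h \to 0$ therefore shows that
$$h: H^1(\cO(-e)) \longrightarrow H^1(\cG(-e))$$
is not injective. Write $h = (h_1,\ldots,h_\rho) \in V = \bigoplus_i R_{c_i}$. By Serre duality we obtain
\begin{equation}\label{eq:rank}
h_1R_{e-2-c_1} + \cdots + h_\rho R_{e-2-c_\rho} \neq R_{e-2}.
\end{equation}
This is a closed condition on $h$, and $\UU$ is dense. So \eqref{eq:rank} holds for \textit{all} $h \in V$.
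\smallskip

\noindent \textit{Step 3: Counting monomials.} Order the $e-1$ monomials of $R_{e-2}$ by their degree in $s$. If $h_i$ is a monomial, then $h_iR_{e-2-c_i}$ is spanned by a block of $e-1-c_i$ consecutive monomials, and each block of this length arises for some $h_i$. By \eqref{eq:rank}, no choice of the $\rho$ blocks covers all monomials. So their total length is at most $e-2$. By \eqref{eq:G} this reads $\rho e - (e+4) \leq e-2$, that is,
$$(\rho-2)\,e \leq 2.$$
As $\rho \geq 3$ and $e \geq 2$, we get $\rho = 3$, $e = 2$ and $r = 5$. Now $c_i \leq 1$ and \eqref{eq:G} force $\cG = \cO(1)^3$. So $V = H^0(\cG)$ embeds $\PP(\cG)$ as $S(1,1,1) \subset \PP^5$. The surjection $\cG \to \cE$ has kernel $\cO(3-d)$. It therefore embeds $\PP(\cE)$ in $\PP(\cG)$ as a divisor of class $H+(d-3)F$, and this divisor is $X$.
\end{proof}

\section{Extremal Varieties}\label{sec:extremal}

\noindent It remains to find the special extremal secant lines for each of the two types. We use the following criterion, which is part of \cite[Proposition 5.2]{BLPS} and has a direct proof.

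\begin{lemma}\label{lem:special}
${}^*\Sigma^{\circ}(X) = \{\LL \in \Sigma^{\circ}(X) \mid \LL \cap \Sing(X) = \emptyset\}$.
\end{lemma}

\begin{proof}
The inclusion ``$\subset$'' holds by Proposition~\ref{prop:scroll}. Let $\LL \in \Sigma^{\circ}(X)$ avoid $\Sing(X)$. Then $\nu^{-1}(X \cap \LL)$ is finite, so only finitely many rulings meet $\LL$. For a hyperplane through $\LL$, it is one condition to contain one of these rulings, or one of the finitely many singular points. It is two conditions to contain any other ruling, and the rulings form a one-dimensional family. So a general hyperplane $\HH_h \supset \LL$ contains no ruling and no singular point.

Then $h$ vanishes nowhere as a section of $\cE$, and $\nu$ maps $\PP(\cE/h) \cong \PP^1$ isomorphically onto $C_h$. This curve spans $\HH_h$, since $V/Kh \to H^0(\cE/h)$ is injective. It has the $m$-secant line $\LL$, so its regularity is $m$ by Reminder~\ref{rem:facts} (A). Hence $h \in \UU$ and $\LL = \LL_h$.
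\end{proof}

\begin{proposition}\label{prop:I}
Let $X \subset S(1,1,1)$ be of type (I). Then $X$ is smooth, $\FF(X) = S(1,1,1)$ and ${}^*\Sigma^{\circ}(X) = \Sigma^{\circ}(X)$. The Pl\"ucker image of this set is a dense open subset of a Veronese surface in a $\PP^5$.
\end{proposition}

\begin{proof}
On the Segre variety $S(1,1,1) = \PP^1 \times \PP^2$, the surface $X$ has an equation
$$f_0y_0+f_1y_1+f_2y_2 = 0 \quad \mbox{with } f_i \in R_{d-2} = R_m.$$
As $X$ is integral, the $f_i$ have no common zero, so $X$ is smooth. By Lemma~\ref{lem:special} we get ${}^*\Sigma^{\circ}(X) = \Sigma^{\circ}(X)$.

The Segre variety is cut out by quadrics, so it contains each extremal secant line. Its lines are those in the planes $\{p\} \times \PP^2$ and the lines $\PP^1 \times \{y\}$. Unless they lie on $X$, the former meet $X$ in length $1$ and the latter in length $m$. So
$$\Sigma^{\circ}(X) = \{\PP^1 \times \{y\} \mid y_0f_0+y_1f_1+y_2f_2 \neq 0 \mbox{ in } R_m\},$$
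and here $y$ runs through a dense open subset of $\PP^2$. In particular $\FF(X) = \PP^1 \times \PP^2$. The line $\PP^1 \times \{y\}$ is spanned by $(y_0,y_1,y_2,0,0,0)$ and $(0,0,0,y_0,y_1,y_2)$. Apart from zeros and repetitions, its Pl\"ucker coordinates are the six monomials $y_iy_j$, and these give the Veronese embedding of $\PP^2$.
\end{proof}

\begin{proposition}\label{prop:II}
Let $X$ be of type (II), and let $\FF$ be the plane defined by the $(r-2)$-dimensional space $\sigma R_e \subset V$. Then $\FF(X) = \FF$, and the restriction of $I_X$ to $\FF$ is generated by one non-zero form of degree $m$. The set ${}^*\Sigma^{\circ}(X)$ is dense and open in $\mathbb{G}(1,\FF)$, whose Pl\"ucker image is a plane.
\end{proposition}

\begin{proof}
Let $D \in |H-eF|$ be the divisor of $\sigma$ on $\PP(\cE)$. As $R_e$ has no base points, $D = \nu^{-1}(X \cap \FF)$ as schemes. Let $h \in \UU$ and identify $C_h$ with its preimage under $\nu$. This curve is not contained in a plane, so
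$$\#(C_h \cap \FF) = \#(C_h \cap D) = H \cdot (H-eF) = d-e = m.$$
In particular the curve $D$ is not contained in $C_h$, whence $\FF \not\subset \HH_h$. So $\FF \cap \HH_h$ is an $m$-secant line of $C_h$, that is,
$$\LL_h = \FF \cap \HH_h \quad \mbox{for all } h \in \UU.$$
Thus ${}^*\Sigma^{\circ}(X)$ consists of lines in $\FF$ and contains the general one. Hence $\FF(X) = \FF$.

As a general line of $\FF$ meets $X$ in length $m$, the restrictions to $\FF$ of the forms in $I_X$ have a greatest common divisor $f$ of degree $m$. By Proposition~\ref{prop:reg}, $I_X$ is generated in degrees $\leq m$. So its restriction is generated by $f$.

Consequently each line of $\FF$ which is not a component of the curve $f = 0$ belongs to $\Sigma^{\circ}(X)$. By Lemma~\ref{lem:special}, the complement of ${}^*\Sigma^{\circ}(X)$ in $\mathbb{G}(1,\FF)$ consists of finitely many lines and of the pencils through the finitely many points of $\FF \cap \Sing(X)$. So it is closed. Finally, the Pl\"ucker image of $\mathbb{G}(1,\FF)$ is the plane given by $\bigwedge^2 K^3 \subset \bigwedge^2 K^{r+1}$.
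\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statements (a) and (b) are Propositions~\ref{prop:scroll} and \ref{prop:reg}. Statements (c) and (d) follow from Theorem~\ref{thm:types} and Propositions~\ref{prop:I} and \ref{prop:II}.

\noindent (e): The cases (1) and (2) exclude each other, so they are equivalent to the types (I) and (II) respectively. If $X$ is a cone, it is singular and hence of type (II). Otherwise $\widetilde{X} = \PP(\cE)$. If $D \in |H-eF|$ is the divisor of $\sigma \in H^0(\cE(-e))$, the linear forms on $\PP^{d+1}$ which vanish on $D$ form the space $\sigma R_e$, while those which vanish on $\Lambda$ form $V$. So $\langle D \rangle = \PP^{d-r+3}$, and $\Lambda \subset \langle D \rangle$ if and only if $\sigma R_e \subset V$. The map $\pi$ is generically injective along $D$, being an isomorphism off a finite set.
\end{proof}

\section{Planar Extremal Varieties and the Index of Normality}

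\noindent Let $N(X) := \sup\{n \mid H^1(A)_n \neq 0\}$ be the \textit{index of normality} of $X$, and let $\beta_{1,d-r+2}(X)$ be the number of minimal generators of $I_X$ of degree $m$. It is shown in \cite{BLPS} that
$$N(X) \leq d-r \quad \Longrightarrow \quad \beta_{1,d-r+2}(X) = 1 \quad \Longrightarrow \quad \FF(X) \mbox{ is a plane},$$
and \cite[Problem 1.6]{BLPS} asks whether the three conditions are equivalent. For non-conic surfaces, a second application of Lemma~\ref{lem:BR} shows that they are.

\begin{theorem}\label{thm:problem}
Assume that $X$ is not a cone and that $\FF(X)$ is a plane. Put $Y := X \cup \FF(X)$. Then
\begin{itemize}
\item[\rm{(a)}] $\reg(Y) \leq \max\{3,\, d-2r+7\} \leq d-r+2$.
\item[\rm{(b)}] $N(X) \leq d-r$ and $\beta_{1,d-r+2}(X) = 1$.
\end{itemize}
\end{theorem}

\begin{proof}
(a): Let $\sigma$ and $D \subset \widetilde{X} = \PP(\cE)$ be as in the proof of Proposition~\ref{prop:II}, and let $\mathfrak{p} \subset S$ be the ideal of $\FF(X)$. Consider the $S$-module
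$$B' := \bigoplus_{n \in \mathbb{Z}} H^0(\widetilde{X},\cO_{\widetilde{X}}(nH-D)) \supset \mathfrak{p}A.$$
We have $nH-D \sim (n-1)H+eF$. This divisor has no sections for $n \leq 0$ and no higher cohomology for $n \geq 0$, as one sees by pushing forward to $\PP^1$. So $\reg(B') \leq 2$, and $B'$ is generated in degrees $1$ and $2$, with relations in degrees $\leq 3$. As $B'_1 = \sigma R_e = \mathfrak{p}_1$, the module $Q := B'/\mathfrak{p}A$ has a presentation $S(-3)^b \to S(-2)^q \to Q \to 0$ with $q = \dim_K Q_2$. Here
$$Q_2 \cong \Coker\big(V \otimes R_e \to H^0(\cE(e))\big) \cong H^1(\cM(e)).$$
By \eqref{eq:M} the non-negative integers $a_i-1$ have sum $d-r+1$. Hence
$$q = \sum_i \max\{0,\, a_i-1-e\} \leq \max\{0,\, d-2r+4\}.$$
Since $\mathfrak{p}$ generates the ideal sheaf of $D$, the sheaf associated to $Q$ is supported in $\Sing(X)$. So $\dim Q \leq 1$, and Lemma~\ref{lem:BR}, applied to $Q(1)$, gives $\reg(Q) \leq q+1$. The sequences
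$$0 \to \mathfrak{p}A \to B' \to Q \to 0 \quad \mbox{and} \quad 0 \to I_Y \to \mathfrak{p} \to \mathfrak{p}A \to 0$$
now yield $\reg(\mathfrak{p}A) \leq q+2$ and $\reg(I_Y) \leq q+3$. This is the first inequality, and the second holds because $5 \leq r < d$.
\smallskip

\noindent (b): By Proposition~\ref{prop:II} we have $I_X/I_Y \cong (I_X+\mathfrak{p})/\mathfrak{p} \cong (S/\mathfrak{p})(-m)$. By (a), $I_Y$ is generated in degrees $< m$. So $I_X$ has exactly one minimal generator of degree $m$. As $S/\mathfrak{p}$ has depth $3$, we also get $H^1(A) \cong H^1(S/I_Y)$, whence $N(X) \leq \reg(Y)-2 \leq d-r$.
\end{proof}

\end{document}
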